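\documentclass[11pt]{article}
\usepackage[a4paper,margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\let\phi=\varphi
\def\N{\mathbb{N}}
\def\R{\mathbb{R}}
\def\eps{\varepsilon}
\def\ua{\mathord{\uparrow}}
\def\da{\mathord{\downarrow}}
\DeclareMathOperator{\Lex}{Lex}
\DeclareMathOperator{\lex}{lex}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title{\sc An elementary representation of Artinian and Noetherian vector lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
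\maketitle

\begin{abstract}
We give a short, self-contained proof of the characterization of Artinian and Noetherian vector lattices as lexicographically ordered function spaces, due to Kandi\'c, Roelands and Wortel. One construction covers both cases. It rests on a comparison lemma for indecomposable vectors and on coordinate functionals that are chosen independently of each other. The same lemma also leads to the description of the Archimedean uniformly complete vector lattices that are prime Artinian.
\end{abstract}

\section{Introduction}

Lexicographically ordered function spaces are the classical models for non-Archimedean ordered structures. Hausner and Wendel \cite{HW} used them to represent all totally ordered vector spaces, in a version of Hahn's embedding theorem. Banaschewski \cite{Ban} gave a proof of Hahn's theorem based on a coherent choice of complementary subspaces, and Conrad, Harvey and Holland \cite{CHH} extended the theorem to abelian lattice-ordered groups. The effect of finiteness conditions on lattice-ordered groups was investigated by Conrad in \cite{Con61}, \cite{Con65} and \cite{Con68}. For the description of finite-dimensional vector lattices by finite forests, see \cite{Wor}.

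This paper is concerned with the chain conditions on order ideals. A vector lattice is \emph{Artinian} if it has no strictly decreasing sequence of ideals, and \emph{Noetherian} if it has no strictly increasing one. Kandi\'c, Roelands and Wortel determined both classes up to isomorphism in \cite[Theorems~5.5 and~6.10]{KRW}. The Artinian vector lattices are the spaces $\Lex(X)$, where $X$ is a reverse well-founded forest of finite width. The Noetherian ones are the vector lattices between $\Lex(X)$ and $\R^X_{\lex}$, where $X$ is a well-founded forest of finite width. We reprove these results as Theorems~\ref{T:Artinian} and~\ref{T:Noetherian}. The proof in \cite{KRW} splits principal ideals into local ideals by passing to the quotient by the radical, and in the Noetherian case it goes on to build a compatible family of projections by well-founded recursion. The approach through lattice-ordered groups needs instead the theory of prime subgroups and special elements from \cite{Con65}, together with a Hahn-type embedding theorem.

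Two observations make these tools unnecessary. The first is that either chain condition excludes infinite disjoint sequences, and that this alone forces two non-disjoint indecomposable vectors to have a ratio in $[0,\infty]$. The proof, in Lemma~\ref{L:ratio}, needs only the Riesz decomposition property, and no quotients, maximal ideals or prime ideals. The second is that the coordinate functionals need not be compatible with each other. In a general Hahn-type theorem, compatibility is what makes the supports well-founded, and here the chain conditions do that already. Each functional can therefore be obtained by separating one vector from one subspace, which we do in Proposition~\ref{P:coordinates}.

Section~2 fixes the notation. Section~3 treats indecomposable vectors, and Section~4 verifies the chain conditions for the lexicographic spaces. The two characterizations are proved in Section~5. In Section~6 we apply the results of Section~3 to the remaining main result of \cite{KRW}, which concerns decreasing sequences of prime ideals.

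\section{Preliminaries}

\subsection{Vector lattices}

Throughout, $E$ is a real vector lattice, not necessarily Archimedean. Ideals are order ideals, sublattices are vector sublattices, and $u>0$ means that $u\ge0$ and $u\ne0$. We write $u\perp v$ if $|u|\wedge|v|=0$. Every $u\in E$ determines the ideals
\[
I_u:=\{w\in E\colon |w|\le n|u|\text{ for some }n\in\N\},\qquad u^d:=\{w\in E\colon w\perp u\}.
\]
For $u>0$ we write $w\ll u$ if $n|w|\le u$ for all $n\in\N$. The set $M_u:=\{w\in E\colon w\ll u\}$ is an ideal, and $M_u\subsetneq I_u$ because $u\notin M_u$. If $w\ll u$ and $\lambda\ne0$, then $\frac12|\lambda|u\le|\lambda u+w|\le2|\lambda|u$. Thus
\begin{equation}\label{E:leading}
I_{\lambda u+w}=I_u\qquad(\lambda\ne0,\ w\ll u).
\end{equation}
We use the elementary rules for vector lattices freely, see \cite{LZ}. Among them are the additivity of the modulus on disjoint vectors and the Riesz decomposition property: if $0\le u\le p+q$ with $p,q\ge0$, then $u\in[0,p]+[0,q]$.

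\subsection{Posets}

For a point $x$ of a poset $X$, put $\da x:=\{y\colon y\le x\}$ and $\ua x:=\{y\colon y\ge x\}$, and let $\ua A:=\bigcup_{x\in A}\ua x$ for $A\subseteq X$. We call $X$ a \emph{forest} if every $\da x$ is a chain. Equivalently, $\ua x\cap\ua y=\emptyset$ whenever $x$ and $y$ are incomparable. A poset has \emph{finite width} if it has no infinite antichain. It is \emph{well-founded} if it has no strictly decreasing sequence, and \emph{reverse well-founded} if it has no strictly increasing sequence. In a well-founded poset every element lies above a minimal one.

We will use Ramsey's theorem \cite{Ram}: if the two-element subsets of $\N$ are coloured with two colours, then there is an infinite set all of whose two-element subsets have the same colour.

\section{Indecomposable vectors}

By a \emph{disjoint sequence} we mean an infinite sequence of pairwise disjoint vectors $u_n>0$.

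\begin{lemma}\label{L:no sequence}
An Artinian or Noetherian vector lattice contains no disjoint sequence.
\end{lemma}

\begin{proof}
In a disjoint sequence, the ideal generated by the terms other than $u_n$ lies in $u_n^d$, so it does not contain $u_n$. Hence the ideals generated by $\{u_k\colon k\le n\}$ increase strictly, and those generated by $\{u_k\colon k\ge n\}$ decrease strictly.
\end{proof}

A weaker condition, which comes from \cite{Con61}, is enough for the rest of this section.

\begin{definition}
A vector lattice satisfies \emph{condition} (F) if it contains no order bounded disjoint sequence. A vector $u>0$ is \emph{indecomposable} if it is not the sum of two disjoint vectors $v,w>0$.
\end{definition}

The conclusions below are known in substance. Indecomposable vectors play the part of the special elements of \cite{Con65} and of the strong units of local ideals in \cite[Lemma~2.3 and Theorem~3.11]{KRW}; see also \cite{Con68}. The simplification lies in the direct proof of Lemma~\ref{L:ratio}.

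\begin{lemma}\label{L:decomposition}
Let $E$ satisfy {\rm(F)}. Then every $u\in E$ can be written as $u=\sum_{i=1}^n\eps_iv_i$, where $n\ge0$, $\eps_i=\pm1$, and the $v_i$ are pairwise disjoint and indecomposable. In this case $|u|=\sum_{i=1}^nv_i$.
\end{lemma}

\begin{proof}
Call a vector $u>0$ bad if it is not a finite sum of pairwise disjoint indecomposable vectors. Since positive and negative parts are disjoint, it suffices to show that no vector is bad. A bad vector $u_0$ splits as $u_1+w_1$ with disjoint $u_1,w_1>0$, and one of the two, say $u_1$, is again bad. Repeating this gives $u_{n-1}=u_n+w_n$ with disjoint $u_n,w_n>0$ for all $n\ge1$. For $k>n$ we have $w_k\le u_n\perp w_n$. So $(w_n)$ is a disjoint sequence in $[0,u_0]$, contrary to (F).
\end{proof}

\begin{lemma}\label{L:ratio}
Let $E$ satisfy {\rm(F)} and let $u,v\in E$ be indecomposable. Then
\[
u\perp v,\qquad\text{or}\qquad u\ll v,\qquad\text{or}\qquad v\ll u,\qquad\text{or}\qquad v-\lambda u\ll u\ \text{ for some }\lambda>0.
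\]
\end{lemma}

\begin{proof}
Assume that $u$ and $v$ are not disjoint. We claim that
\begin{equation}\label{E:dichotomy}
\alpha u\le v\quad\text{or}\quad v\le\beta u\qquad\text{whenever }0\le\alpha<\beta.
\end{equation}
For $0\le s<t$ consider the vector
\[
z_{s,t}:=(v-su)^+\wedge(tu-v)^+\in[0,v].
\]
If $t\le s'<t'$, then $z_{s,t}\le(v-tu)^-$ and $z_{s',t'}\le(v-tu)^+$, so $z_{s,t}\perp z_{s',t'}$. As $[\alpha,\beta]$ contains infinitely many disjoint intervals, (F) provides $\alpha\le s<t\le\beta$ with $z_{s,t}=0$. In other words, $p:=(v-su)^+$ and $q:=(tu-v)^+$ are disjoint. Now
\[
(t-s)u=(v-su)+(tu-v)\le p+q\qquad\text{and}\qquad v\le su+p,
\]
so $u,v\in I_{p+q}$. By the Riesz decomposition property and indecomposability, each of $u$ and $v$ lies in $I_p$ or in $I_q$. They lie in the same one, since they are not disjoint. If $u,v\in I_p$, then $q\in I_p$, so $q=0$ and $v\ge tu\ge\alpha u$. If $u,v\in I_q$, then likewise $p=0$ and $v\le su\le\beta u$. This proves \eqref{E:dichotomy}.

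As in the classical definition of a ratio, let $\lambda:=\sup\{\alpha\ge0\colon\alpha u\le v\}$. If $\lambda=\infty$, then $u\ll v$. Otherwise, for every $\delta>0$,
\[
(\lambda-\delta)u\le v\le(\lambda+\delta)u,
\]
where the second inequality is \eqref{E:dichotomy} with $\alpha=\lambda+\delta/2$ and $\beta=\lambda+\delta$. Hence $v-\lambda u\ll u$. This is the third alternative if $\lambda=0$ and the fourth if $\lambda>0$.
\end{proof}

Let $X_E$ be the set of ideals of $E$ that are generated by an indecomposable vector, ordered by \emph{reverse} inclusion. It takes the place of the poset of local ideals in \cite{KRW}. For every $x\in X_E$ we fix an indecomposable generator $b_x$.

\begin{corollary}\label{C:forest}
Let $E$ satisfy {\rm(F)}. Then $X_E$ is a forest, and the following hold for $x,y\in X_E$.
\begin{itemize}
\item[$(i)$] If $x$ and $y$ are incomparable, then $b_x\perp b_y$.
\item[$(ii)$] If $x<y$, then $b_y\ll b_x$.
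\item[$(iii)$] If $v$ is indecomposable and $I_v=x$, then $v=\lambda b_x+w$ with $\lambda>0$ and $w\ll b_x$.
\end{itemize}
\end{corollary}

\begin{proof}
The four alternatives of Lemma~\ref{L:ratio} imply, respectively, that $I_u\cap I_v=\{0\}$, $I_u\subsetneq I_v$, $I_v\subsetneq I_u$ and, by \eqref{E:leading}, $I_u=I_v$. For nonzero ideals these relations exclude each other. So the ideals determine which alternative holds, and this gives $(i)$--$(iii)$. By $(i)$, two incomparable members of $X_E$ have zero intersection, so they have no common upper bound in $X_E$.
\end{proof}

\section{Lexicographically ordered vector lattices}

Let $X$ be a forest. The functions $f\colon X\to\R$ whose support $\supp(f):=\{x\colon f(x)\ne0\}$ is well-founded form a vector space $\R^X_{\lex}$. For such an $f$, let $m(f)$ be the antichain of minimal elements of $\supp(f)$. Then $\supp(f)$ is covered by the pairwise disjoint sets $\ua x$ with $x\in m(f)$. We declare $f\ge0$ if $f(x)>0$ for all $x\in m(f)$. The indicator function of $\{x\}$ is denoted by $e_x$, and $\Lex(X):=\spn\{e_x\colon x\in X\}$.

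The following fact goes back to \cite{CHH}; see also \cite[Theorem~4.4]{KRW}.

\begin{lemma}\label{L:modulus}
Let $X$ be a forest. Then $\R^X_{\lex}$ is a vector lattice, and $|f|$ is obtained from $f$ by multiplying it by $\sgn f(x)$ on $\ua x$, for each $x\in m(f)$. In particular, $\Lex(X)$ is a sublattice.
\end{lemma}

\begin{proof}
Since $\da y$ is a chain, $\R^{\da y}_{\lex}$ is a totally ordered vector space, in which the sign of a function is that of its first nonzero value. The map $f\mapsto(f|_{\da y})_{y\in X}$ is a linear injection of $\R^X_{\lex}$ into the coordinatewise ordered vector lattice $\prod_{y\in X}\R^{\da y}_{\lex}$. The restriction $f|_{\da y}$ has first nonzero value $f(x)$ if $y\ge x\in m(f)$, and it vanishes if $y\notin\ua m(f)$. Hence $f\ge0$ if and only if its image is positive. It also follows that the function described in the statement, which has the same support as $f$, is mapped to the modulus of the image of $f$.
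\end{proof}

We can now prove the sufficiency part of both characterizations. As in \cite[Theorem~4.6]{KRW}, the point is that an ideal is determined by the functions $e_x$ that it contains.

\begin{proposition}\label{P:sufficiency}
Let $X$ be a forest of finite width, and let $E$ be a sublattice of $\R^X_{\lex}$ with $\Lex(X)\subseteq E$. If $X$ is well-founded, then $E$ is Noetherian. If $X$ is reverse well-founded, then $E$ is Artinian.
\end{proposition}

\begin{proof}
For $f\in E$ the antichain $m(f)$ is finite, so $h:=\sum_{x\in m(f)}e_x\in E$. For large $n$, the functions $nh-|f|$ and $n|f|-h$ are strictly positive on $m(f)$ and vanish outside $\ua m(f)$, so they are positive in $E$. Thus $I_f=I_h$, and an ideal contains $f$ if and only if it contains $e_x$ for all $x\in m(f)$. Consequently, for ideals $I\subsetneq J$ there is an $x$ with $e_x\in J\setminus I$. Note also that $x\le y$ implies $0\le e_y\le e_x$.

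Suppose that $(J_n)$ is a strictly increasing sequence of ideals, and pick $e_{x_n}\in J_{n+1}\setminus J_n$. For $k<n$ we cannot have $x_k\le x_n$, as this would give $e_{x_n}\in J_{k+1}\subseteq J_n$. So $x_k>x_n$, or the two are incomparable. By Ramsey's theorem and finite width, $(x_n)$ has a strictly decreasing subsequence, and $X$ is not well-founded.

If $(J_n)$ is strictly decreasing, pick $e_{x_n}\in J_n\setminus J_{n+1}$. For $k<n$ we cannot have $x_n\le x_k$, as this would give $e_{x_k}\in J_n\subseteq J_{k+1}$. Now Ramsey's theorem yields a strictly increasing subsequence, and $X$ is not reverse well-founded.
\end{proof}

\section{Representing Artinian and Noetherian vector lattices}

Both representations come from the following map into the space $\R^X$ of all real functions on $X$.

\begin{proposition}\label{P:coordinates}
Let $E$ satisfy {\rm(F)} and put $X:=X_E$. There is an injective linear map $T\colon E\to\R^X$ such that $Tb_x=e_x$ for all $x\in X$, and $T|u|=|Tu|$ in $\R^X_{\lex}$ whenever $Tu\in\R^X_{\lex}$.
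\end{proposition}

\begin{proof}
Fix $x\in X$. We claim that $b_x$ does not belong to the subspace
\[
N_x:=b_x^d+M_{b_x}+\spn\{b_y\colon y<x\}.
\]
Otherwise there is a finite sum $\sum_{y\le x}\lambda_yb_y=z+w$ with $\lambda_x=1$, $z\perp b_x$ and $w\ll b_x$. Since $\da x$ is a chain, there is a least $y$ with $\lambda_y\ne0$. By Corollary~\ref{C:forest}$(ii)$ and \eqref{E:leading}, the sum generates the ideal $I_{b_y}$, which contains $b_x$. Hence, for some $n$,
\[
b_x\le n|z|+n|w|\le n|z|+\tfrac12b_x.
\]
So $0<b_x\le2n|z|$, which contradicts $z\perp b_x$ and proves the claim.

For each $x$ choose any linear functional $\phi_x$ on $E$ that vanishes on $N_x$ and has $\phi_x(b_x)=1$, and define
\[
Tu(x):=\phi_x(u).
\]
By Corollary~\ref{C:forest} we have $b_y\in N_x$ whenever $y\ne x$, so $Tb_y=e_y$.

Let $v$ be indecomposable and $x:=I_v$. Then $Tv(x)>0$ by Corollary~\ref{C:forest}$(iii)$. Moreover, $v\in M_{b_y}$ if $y<x$, and $v\in b_y^d$ if $y$ is incomparable with $x$. Therefore $Tv$ vanishes outside $\ua x$.

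Finally, write $0\ne u\in E$ as $\sum_{i=1}^n\eps_iv_i$ according to Lemma~\ref{L:decomposition}. The points $x_i:=I_{v_i}$ are pairwise incomparable, so the sets $\ua x_i$ are pairwise disjoint. Thus $Tu$ equals $\eps_iTv_i$ on $\ua x_i$ and vanishes outside these sets. In particular, $Tu\ne0$, the minimal elements of its support are $x_1,\dots,x_n$, and $\sgn Tu(x_i)=\eps_i$. If $Tu\in\R^X_{\lex}$, then Lemma~\ref{L:modulus} gives $|Tu|=\sum_{i=1}^nTv_i=T|u|$.
\end{proof}

If $E$ is Artinian or Noetherian, then it satisfies (F) by Lemma~\ref{L:no sequence}. By the same lemma and Corollary~\ref{C:forest}, $X_E$ is a forest of finite width. It remains to locate the range of $T$. In the Artinian case we use the induction from \cite[Theorem~5.4]{KRW}.

\begin{theorem}\label{T:Artinian}
For a vector lattice $E$ to be Artinian, it is necessary and sufficient that $E$ be lattice isomorphic to $\Lex(X)$, where $X$ is a reverse well-founded forest of finite width.
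\end{theorem}

\begin{proof}
Sufficiency is contained in Proposition~\ref{P:sufficiency}. Let $E$ be Artinian. Then $X:=X_E$ is reverse well-founded, being a set of ideals under reverse inclusion. We claim that $V:=\spn\{b_x\colon x\in X\}$ equals $E$. If not, then by Lemma~\ref{L:decomposition} there is an indecomposable $v\notin V$, and we take one for which the ideal $x:=I_v$ is minimal under inclusion. Write $v=\lambda b_x+w$ with $w\ll b_x$. By Lemma~\ref{L:decomposition}, $w$ is a linear combination of indecomposable vectors in $M_{b_x}\subsetneq I_v$. These lie in $V$ by minimality, so $v\in V$, a contradiction. Hence the map $T$ of Proposition~\ref{P:coordinates} has range $\Lex(X)$, and it is a lattice isomorphism onto this space.
\end{proof}

\begin{theorem}\label{T:Noetherian}
For a vector lattice $E$ to be Noetherian, it is necessary and sufficient that $E$ be lattice isomorphic to a sublattice of $\R^X_{\lex}$ that contains $\Lex(X)$, where $X$ is a well-founded forest of finite width.
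\end{theorem}

\begin{proof}
Sufficiency is contained in Proposition~\ref{P:sufficiency}. If $E$ is Noetherian, then $X:=X_E$ is well-founded, so every real function on $X$ belongs to $\R^X_{\lex}$. The map $T$ of Proposition~\ref{P:coordinates} is therefore an injective lattice homomorphism into $\R^X_{\lex}$, and its range contains every $e_x$.
\end{proof}

\begin{remark}
The compatible projections of \cite{KRW} produce an embedding whose range is also invariant under multiplication by the indicator functions of the sets $\ua x$, see \cite[Remark~6.5]{KRW}. This property is not part of the characterization, and we do not claim it for an arbitrary choice of the functionals $\phi_x$.
\end{remark}

\section{Prime Artinian vector lattices}

We end by deducing \cite[Theorem~7.2]{KRW} from Section~3. A proper ideal $P$ is \emph{prime} if $u\wedge v=0$ implies $u\in P$ or $v\in P$; see \cite[Theorem~33.2]{LZ} for equivalent definitions. Clearly, a proper ideal that contains a prime ideal is prime. We call $E$ \emph{prime Artinian} if it has no strictly decreasing sequence of prime ideals. The space of finitely supported real functions on a set $\Omega$, ordered pointwise, is denoted by $c_{00}(\Omega)$.

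\begin{theorem}
An Archimedean uniformly complete vector lattice $E$ is prime Artinian precisely when it is lattice isomorphic to $c_{00}(\Omega)$ for some set $\Omega$.
\end{theorem}

\begin{proof}
A prime ideal of $c_{00}(\Omega)$ omits some $e_\omega$ and hence contains all the others. So every prime ideal has codimension one, and $c_{00}(\Omega)$ is prime Artinian.

For the converse, suppose first that $E$ satisfies (F). As $E$ is Archimedean, $w\ll u$ forces $w=0$. By Corollary~\ref{C:forest} and Lemma~\ref{L:decomposition}, the vectors $b_x$ are then pairwise disjoint and span $E$. Hence $E\cong c_{00}(X_E)$.

It remains to show that $E$ is not prime Artinian if it contains an order bounded disjoint sequence $(u_n)$. By uniform completeness we can define
\[
v_k:=\sum_{n=1}^\infty2^{-kn}u_n,\qquad s_{k,j}:=(v_k-jv_{k+1})^+\qquad(k,j\ge1).
\]
In an Archimedean vector lattice, the cone and the sets $u^d$ are closed under relatively uniform limits. Thus $v_k\ge v_{k+1}\ge0$ and $v_k-2^{-kn}u_n\perp u_n$. It follows that $s_{k,j}\ge2^{-kn}(1-j2^{-n})u_n>0$ whenever $2^n>j$. So the set $S$ of finite infima of the vectors $s_{k,j}$ does not contain $0$.

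By Zorn's lemma there is an ideal $P$ that is maximal subject to $P\cap S=\emptyset$, and the standard separation argument shows that $P$ is prime. Indeed, if $u\wedge v=0$ and $u,v\notin P$, then both $P+I_u$ and $P+I_v$ meet $S$. Taking an infimum, we find $s\in S$, $0\le p\in P$ and $n\in\N$ with $s\le(p+nu)\wedge(p+nv)=p$, which is impossible.

If $v_k\in P+I_{v_{k+1}}$, then $v_k\le p+jv_{k+1}$ for some $j$ and some $0\le p\in P$. This gives $s_{k,j}\le p$, which is again impossible. Therefore $(P+I_{v_k})_{k\ge2}$ is a strictly decreasing sequence of prime ideals.
\end{proof}

\end{document}
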